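# The NLS-type Frobenius structure on the orbit space of $B_n$: a short proof by translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsie, Lorenzoni, Mencattini and Moroni constructed a Dubrovin–Frobenius structure with logarithmic potential on the orbit space of $B_n$, starting from a non-regular flat pencil of metrics. We give a short, self-contained proof of their theorem. The members of the pencil are translates of a single flat metric, so they are flat. Translating a point onto the discriminant diagonalizes the pencil, and the Frobenius axioms follow. The failure of regularity plays no role in the existence proof.

## 1. The theorem

Fix $n\ge2$ and put $m=n-1$. The group $B_n$ acts on $\mathbb C^n$ by signed permutations of $p_1,\dots,p_n$. Put $x_i=p_i^2$, and identify the orbit space $U=\mathbb C^n/B_n$ with the space of monic polynomials
$$h(z)=\prod_{i=1}^n(z+x_i)=z^n+u_1z^{n-1}+\dots+u_n .$$
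Give $u_k$ weight $k$, and set $u_0=1$. Let $M=\{u_n\neq0\}$ be the complement of the image of the coordinate hyperplanes.

The starting point of [ALMM] is the cometric $(1-\delta^{ij})/(p_ip_j)$. Divided by $4m$, as it is there, it becomes
$$G=\frac1m\sum_{i\ne j}\partial_{x_i}\otimes\partial_{x_j}.$$
It induces a tensor $g$ on $U$, whose entries $g^{kl}=G(du_k,du_l)$ are polynomials in $u$ of weight $k+l-2$. Define
$$e=\partial_{u_m},\qquad \eta=\mathcal L_eg,\qquad E=\frac1m\sum_i x_i\partial_{x_i}=\frac1m\sum_k ku_k\partial_{u_k},$$
$$\tau=u_2-\frac{n-2}{2m}\,u_1^2,\qquad d=1-\frac2m .$$
We also regard $g$ and $\eta$ as maps from covectors to vectors.

The family $g+s\eta$ is a *flat pencil* if its members are flat and their contravariant Christoffel symbols satisfy $\Gamma(g+s\eta)=\Gamma(g)+s\,\Gamma(\eta)$, wherever these are defined.

A *Dubrovin–Frobenius structure of charge $d$* consists of a flat metric $\langle\,,\rangle$ with Levi-Civita connection $\nabla$, a commutative associative product $\circ$ with unit $e$, and a vector field $E$, such that:

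* $\nabla e=0$;
* the tensors $c(X,Y,Z)=\langle X\circ Y,Z\rangle$ and $\nabla c$ are totally symmetric;
* $[e,E]=e$, $\ \mathcal L_E\circ=\circ$, and $\mathcal L_E\langle\,,\rangle=(2-d)\langle\,,\rangle$.

Its *intersection form* is $(E\circ)\,\eta$, where $\eta$ is the inverse of the metric.

**Theorem** ([ALMM, Theorem 6.7], with the accompanying results of §§5–6 there).

**(a)** *The tensor $\eta$ is nondegenerate on all of $U$, and $g+s\eta$ is a flat pencil. The pencil is exact, homogeneous and Egorov:*
$$\mathcal L_e\eta=0,\qquad \mathcal L_Eg=(d-1)g,\qquad \eta(d\tau)=e,\qquad g(d\tau)=E .$$

**(b)** *There is a unique Dubrovin–Frobenius structure on $M$ with metric $\eta^{-1}$, unit $e$ and intersection form $g$. It has Euler field $E$ and charge $d$, and it is generically semisimple.*

**(c)** *There are basic invariants $t_1,\dots,t_n$, of weights $1,\dots,n$, with $\eta(dt_k,dt_l)=\delta_{k+l,n+1}$, $t_n=u_n$ and $e=\partial_{t_m}$. In these coordinates the components of $c$ are the third derivatives of*
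$$F=P_n(t)+\frac m2\,t_n^2\log t_n,$$
*where $P_n$ is a polynomial of weight $2n$. In particular, the product does not extend across $u_n=0$.*

**(d)** *For $n=2,3,4$ these are the potentials of [ALMM, §4], with the defocusing sign for $n=2$. Up to a multiple of $t_n^2$,*
$$P_2=\tfrac12t_1^2t_2,\qquad P_3=t_1t_2t_3+\tfrac16t_2^3+\tfrac1{12}t_1^3t_3,$$
$$P_4=t_1t_3t_4+\tfrac12t_2t_3^2+\tfrac16t_1^2t_2t_4+\tfrac1{108}t_1^4t_4+\tfrac12t_2^2t_4-\tfrac1{72}t_2^4 .$$

## 2. Earlier proofs and what is new

I know of two routes to this theorem.

*The pencil route.* In [ALMM] the tensor $\eta$ is computed by generating functions. The contravariant Christoffel symbols of $g$ are then shown to be polynomial and affine in $u_m$. The pencil is not regular, so Dubrovin's reconstruction theorem [D3] does not apply. The structure constants are therefore defined by cases, and the axioms are established in seven steps, with associativity last. Wu and Zuo [WZ] and Dinar [Di] construct similar structures for the symmetric group by related techniques.

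*The Hurwitz route.* Liu, Zhang and Zhou [LZZ] attached a Frobenius manifold with a rational superpotential to the constrained KP hierarchy. Ma and Zuo [MZ] identified it with that of [ALMM]. As an existence proof, this route needs two ingredients. One is Dubrovin's theorem on Hurwitz spaces [D2, Lecture 5], notably the flatness of the residue metric. The other is a computation identifying the residue pencil with $(g,\eta)$. Arsie and Lorenzoni [AL] have recently used the same superpotential, with twisted residues, to construct a family of flat F-manifolds.

**What is new is the proof.** It rests on the identity
$$g|_{h+sz}=(g+s\eta)|_h,$$
which we use twice.

1. Letting $s\to\infty$ shows that $\eta$ is flat.
2. Choosing $s$ so that $h+sz$ has a double root exhibits an eigenvector of the pencil.

These two observations replace the two ingredients of the Hurwitz route. The product is that of a quotient ring, so the case analysis of the pencil route also disappears. The proof of (a) and (b) uses no residues, no flat coordinates of $\eta$, no formula for the matrix $\eta^{kl}$, and no theorem about Frobenius manifolds or flat pencils.

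Several ingredients are classical, and I reprove what I use.

* The weight arguments for $\det\eta\neq0$ and for polynomial flat coordinates follow Saito and Dubrovin [D1, §2].
* The use of a Jacobian ring and its critical values, and the calculation for Egorov metrics in Step 5, are standard [D2]. The function $\lambda$ below is the superpotential of [LZZ], up to a shift of $z$.
* Translation along the unit field is familiar when a Frobenius manifold or F-manifold is already given [D2, AL]. So is the principle that the discriminant and the unit field determine the product [H]. Here these ideas are used to prove existence.

## 3. Proof of (a) and (b)

The matrix $G$ is constant and invertible, with eigenvalues $1$ and $-1/m$. We have $g=JGJ^{T}$, where $J=(\partial u_k/\partial x_i)$ has determinant $\pm\prod_{i<j}(x_i-x_j)$. So $g$ is nondegenerate exactly where $h$ has simple roots, and it is flat there.

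### Step 1. The pencil consists of translates of $g$

Every entry $g^{kl}$ has weight less than $2m$, except
$$g^{nn}=\frac1m\sum_{i\ne j}\frac{u_n^2}{x_ix_j}=\frac2m\,u_nu_{n-2}. \tag{1}$$
Hence all entries are affine in $u_m$, the coefficient of $z$ in $h$. Thus $\mathcal L_e\eta=0$ and, as matrices in the coordinates $u$,
$$g|_{h+sz}=(g+s\eta)|_h\qquad(s\in\mathbb C). \tag{2}$$

The entry $\eta^{kl}$ has weight $k+l-n-1$. So $\det\eta$ has weight $0$ and is constant. The polynomial $\det g$ has weight $nm$, so on the line $z^n+sz$ it equals $Cs^n$ for a constant $C$. By (2), $C=\det\eta$. Since $z^n+z$ has simple roots, $C\ne0$. Thus $\eta$ is nondegenerate everywhere.

By (2), each $g+s\eta$ is a translate of $g$, so it is flat wherever it is nondegenerate. Letting $s\to\infty$ in $\eta+s^{-1}g$ shows, by continuity of the curvature, that $\eta$ is flat. Write $\langle\,,\rangle=\eta^{-1}$, and let $\nabla$ be its Levi-Civita connection.

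The weights also give
$$[e,E]=e,\qquad \mathcal L_Eg=(d-1)g,\qquad \mathcal L_E\langle\,,\rangle=(2-d)\langle\,,\rangle .$$

### Step 2. The field $e$ is a parallel gradient

We have $\partial\tau/\partial x_j=u_1/m-x_j$, and the sum of these over $j\neq i$ is $x_i$. Hence $g(d\tau)=E$.

Apply $\mathcal L_e$ to this equation. The function $e\tau$ is constant, being $1$ if $n=3$ and $0$ otherwise. Therefore
$$\eta(d\tau)=[e,E]=e. \tag{3}$$
So $e$ is a gradient field, and by Step 1 it is a Killing field. Thus $\nabla e$ is both symmetric and skew-symmetric, and $\nabla e=0$.

### Step 3. The product

Put
$$\lambda=h/z=z^m+u_1z^{m-1}+\dots+u_m+u_nz^{-1}.$$
A prime denotes $\partial/\partial z$, and tangent vectors act on the coefficients of $\lambda$.

On $M$, the polynomial $z^2\lambda'=mz^n+\dots-u_n$ has degree $n$ and nonzero constant term. Hence any $n$ consecutive powers of $z$ form a basis of $A=\mathbb C[z,z^{-1}]/(\lambda')$. The map
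$$T_hM\to A,\qquad X\mapsto X\lambda,\qquad \partial_{u_k}\mapsto z^{m-k},$$
is therefore an isomorphism. Let $\circ$ be the product of $A$, transported to $T_hM$. It is commutative, associative and holomorphic on $M$. Its unit is $e$, because $e\lambda=1$. The field $E$ corresponds to the class of $\lambda$, because $E\lambda=\lambda-z\lambda'/m$.

Let $M_0\subset M$ be the Zariski open set where $E\circ$ has distinct eigenvalues, that is, where $\lambda$ has $n$ distinct critical values. It is nonempty, and hence dense, because $z^m+m/z$ has the critical values $n/q$ with $q^n=1$.

Locally on $M_0$, let $q_1,\dots,q_n$ be the critical points and put $r_a=\lambda(q_a)$. Since $\lambda'(q_a)=0$,
$$dr_a(X)=(X\lambda)(q_a). \tag{4}$$
So $(dr_1,\dots,dr_n)$ is the algebra isomorphism $A\to\mathbb C^n$ given by evaluation at the $q_a$. Thus the $r_a$ are local coordinates and, with $\partial_a=\partial/\partial r_a$,
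$$\partial_a\circ\partial_b=\delta_{ab}\,\partial_a,\qquad e=\sum_a\partial_a,\qquad E=\sum_ar_a\partial_a. \tag{5}$$

### Step 4. Double roots diagonalize the pencil

Suppose that a point of $U$, viewed as a polynomial, has a multiple root $q$. At that point the covector $\sum_kq^{n-k}du_k$ lies in the kernel of $g$, because its pullback to the $x$-space is
$$\sum_i\Big(\prod_{j\ne i}(q+x_j)\Big)dx_i=0 .$$

Now fix $h\in M_0$. The polynomial $h-r_az=z(\lambda-r_a)$ has the double root $q_a\neq0$. By (4), the corresponding covector has the same components as $q_a\,dr_a$. So (2), with $s=-r_a$, gives
$$g(dr_a)=r_a\,\eta(dr_a).$$

Since $g$ and $\eta$ are symmetric, $(r_a-r_b)\,\eta(dr_a,dr_b)=0$. Both tensors are therefore diagonal in the coordinates $r$. Put $\tau_a=\partial_a\tau$. By (3) and (5), $\tau_a\,\eta(dr_a,dr_a)=1$. Hence
$$\eta=\sum_a\frac1{\tau_a}\,\partial_a^{\otimes2},\qquad g=\sum_a\frac{r_a}{\tau_a}\,\partial_a^{\otimes2},\qquad c=\sum_a\tau_a\,dr_a^{\otimes3}. \tag{6}$$

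### Step 5. The remaining axioms

By continuity it suffices to check these on $M_0$. Formulas (5) and (6) show at once that $c$ is symmetric, that $\mathcal L_E\circ=\circ$, and that $g=(E\circ)\,\eta$.

*Symmetry of $\nabla c$.* Put $\tau_{ab}=\partial_a\partial_b\tau$. The Levi-Civita formula for the metric $\sum_a\tau_a\,dr_a^2$ reads
$$2\langle\nabla_k\partial_b,\partial_a\rangle=\delta_{ab}\,\tau_{ak}+(\delta_{ka}-\delta_{kb})\,\tau_{ab}.$$
Since $c$ is diagonal, $\nabla_kc$ vanishes on three distinct coordinate fields. For $a\ne b$,
$$\nabla_kc_{aaa}=\tau_{ak}-3\langle\nabla_k\partial_a,\partial_a\rangle=-\tfrac12\tau_{ak},\qquad 
\nabla_kc_{aab}=-\langle\nabla_k\partial_b,\partial_a\rangle=\tfrac12(\delta_{kb}-\delta_{ka})\,\tau_{ab}.$$
So the components of $\nabla c$ with at least three distinct indices vanish, while
$$\nabla_bc_{aaa}=\nabla_ac_{aab}=-\tfrac12\tau_{ab},\qquad \nabla_bc_{aab}=\nabla_ac_{abb}=\tfrac12\tau_{ab}.$$
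Thus $\nabla c$ is totally symmetric, and we have a Dubrovin–Frobenius structure.

*Linearity of the Christoffel symbols.* For a diagonal cometric $\sum_a\gamma_a\partial_a^{\otimes2}$, the contravariant symbols $\Gamma^{ab}_k=-\gamma_a\Gamma^b_{ak}$ vanish except for
$$\Gamma^{aa}_k=\tfrac12\partial_k\gamma_a,\qquad \Gamma^{ab}_b=-\Gamma^{ba}_b=\tfrac12\gamma_a\,\partial_a\log\gamma_b\quad(a\ne b).$$
By (6), for $a\neq b$ the factor $\partial_a\log\gamma_b$ is the same for $g$, $\eta$ and $g+s\eta$. Hence $\Gamma(g+s\eta)=\Gamma(g)+s\,\Gamma(\eta)$.

*Uniqueness.* In any structure as in (b), multiplication by the Euler field is $L=g\eta^{-1}$. Hence $L^ie\circ L^je=L^{i+j}e$. By (5) and (6), the vectors $e,Le,\dots,L^{n-1}e$ form a basis on $M_0$, since their determinant is a Vandermonde determinant. This determines the product and the Euler field $Le$.

This proves (a) and (b). ∎

## 4. The potential

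### Proof of (c)

The connection $\nabla$ is holomorphic, flat and torsion-free on $U\cong\mathbb C^n$. So there is a unique entire function $t_k$ with
$$\nabla dt_k=0,\qquad t_k(0)=0,\qquad dt_k|_0=du_k.$$
The scaling $u_j\mapsto\sigma^ju_j$ multiplies $\eta$ by a constant, so it preserves $\nabla$. By uniqueness it multiplies $t_k$ by $\sigma^k$. Thus $t_k$ is a polynomial of weight $k$, and $t_k-u_k\in\mathbb C[u_1,\dots,u_{k-1}]$. The $t_k$ are therefore basic invariants. We have $t_1=u_1$, and $t_2=\tau$ by Step 2.

By (3),
$$\langle X,Y\rangle=d\tau(X\circ Y),\qquad c(X,Y,Z)=d\tau(X\circ Y\circ Z). \tag{7}$$
Write $\bar k=n+1-k$. Since $z^{m-k}z^{m-\bar k}=z^{m-2}$, we get $\langle\partial_{u_k},\partial_{u_{\bar k}}\rangle=d\tau(\partial_{u_2})=1$ on $M$, and hence on $U$. At the origin the matrix $(\eta^{kl})$ is antidiagonal, by weight. Evaluating the constants $\eta(dt_k,dt_l)$ there gives $\delta_{k+l,n+1}$.

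From now on $c_{ijk}$ denotes the components of $c$ in the coordinates $t$. Since $\mathcal L_Ec=(3-d)c$, the function $c_{ijk}$ has weight $2n-i-j-k$. The identity $g=(E\circ)\,\eta$ reads
$$g(dt_{\bar i},dt_{\bar j})=\frac1m\sum_l l\,t_l\,c_{ijl}. \tag{8}$$
Differentiating, and using the symmetry of $\nabla c$, we get
$$\partial_{t_k}\,g(dt_{\bar i},dt_{\bar j})=E(c_{ijk})+\frac km\,c_{ijk}=\frac{2n-i-j}{m}\,c_{ijk}. \tag{9}$$
So every $c_{ijk}$ other than $c_{nnn}$ is a polynomial.

For $l<n$, the polynomial $c_{nnl}$ has negative weight and vanishes. Since $g(dt_1,dt_1)=n$, equation (8) with $i=j=n$ becomes
$$t_n\,c_{nnn}=m .$$
In particular $t_n$ has no zero on $M$. As $t_n-u_n$ does not depend on $u_n$, this forces $t_n=u_n$. It follows that $e=\partial_{t_m}$.

The symmetric tensor $c-(m/t_n)\,dt_n^{\otimes3}$ is polynomial and has totally symmetric derivative. It is therefore the third derivative of a polynomial $P_n$ of weight $2n$. Finally, the third derivative of $\frac m2t_n^2\log t_n$ is $m/t_n$. ∎

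### Proof of (d)

The unit axiom $c_{mij}=\delta_{i+j,n+1}$ determines the terms of $P_n$ that contain $t_m$. For $n=2,3,4$ these are, respectively,
$$\tfrac12t_1^2t_2,\qquad t_1t_2t_3+\tfrac16t_2^3,\qquad t_1t_3t_4+\tfrac12t_2t_3^2 .$$

By (1), (9) with $i=j=1$, and homogeneity, $\partial_{t_1}^2P_n=u_nu_{n-2}/m$. This determines the terms divisible by $t_1^2$. For $n=3$ it gives $\frac1{12}t_1^3t_3$. For $n=4$, where $u_2=t_2+\frac13t_1^2$, it gives $\frac16t_1^2t_2t_4+\frac1{108}t_1^4t_4$.

Apart from $t_n^2$, the only monomials of weight $2n$ not yet treated are $t_2^2t_4$ and $t_2^4$, for $n=4$. On the hyperplane $u_1=0$ we have $t_k=u_k$ for all $k$, and $d\tau=du_2$. There $\partial_{t_2}$ and $\partial_{t_4}$ correspond to $z$ and $z^{-1}$, and $3z^3=-u_2z+u_4z^{-1}$ in $A$. By (7), $c_{224}=1$ and $c_{222}=-t_2/3$ on this hyperplane. This gives the terms $\frac12t_2^2t_4-\frac1{72}t_2^4$. ∎

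**Remark.** The residue description comes out as a consequence. The function $m\,X\lambda/\lambda'$ is regular at $z=0$, and at infinity it equals $Xu_1+(X\tau)z^{-1}+O(z^{-2})$. So its residues at the zeros of $\lambda'$ add up to $d\tau(X)$. Applying this to $X\circ Y$ and using (7) gives
$$\langle X,Y\rangle=m\sum_{\lambda'(q)=0}\operatorname*{Res}_{z=q}\frac{X\lambda\cdot Y\lambda}{\lambda'}\,dz .$$
Up to the factor $m$, the structure is thus the one with superpotential $\lambda$ and primary differential $dz$, in agreement with [MZ].

## References

The references are for credit and comparison only; no proof above depends on them. I did not have the texts of [MZ] and [WZ] at hand. I report the first from memory and the second as it is described in [Di].

[AL] A. Arsie, P. Lorenzoni, *Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups*, arXiv:2611.29736.

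[ALMM] A. Arsie, P. Lorenzoni, I. Mencattini, G. Moroni, *A Dubrovin-Frobenius manifold structure of NLS type on the orbit space of $B_n$*, Selecta Math. (N.S.) 29 (2023); arXiv:2111.03964. Numbering refers to the arXiv text.

[Di] Y. Dinar, *From Adler-Gelfand-Dickey brackets to logarithmic Dubrovin-Frobenius manifolds*, arXiv:2506.11569.

[D1] B. Dubrovin, *Differential geometry of the space of orbits of a Coxeter group*, arXiv:hep-th/9303152.

[D2] B. Dubrovin, *Geometry of 2D topological field theories*, in Lecture Notes in Math. 1620, Springer, 1996; arXiv:hep-th/9407018.

[D3] B. Dubrovin, *Flat pencils of metrics and Frobenius manifolds*, arXiv:math/9803106.

[H] C. Hertling, *Frobenius manifolds and moduli spaces for singularities*, Cambridge Tracts in Math. 151, Cambridge University Press, 2002.

[LZZ] S.-Q. Liu, Y. Zhang, X. Zhou, *Central invariants of the constrained KP hierarchies*, J. Geom. Phys. 97 (2015); arXiv:1502.01774.

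[MZ] S. Ma, D. Zuo, *Dubrovin–Frobenius manifolds associated with $B_n$ and the constrained KP hierarchy*, J. Math. Phys. 64 (2023).

[WZ] Y. Wu, D. Zuo, *Dubrovin–Frobenius manifold structures on the orbit space of the symmetric group*, J. Math. Phys. 65 (2024).
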